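\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,parskip,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\del}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\pr}{pr}

\title[Stein and exact fillability of $S^1$-bundles]{Stein and exact fillability of circle bundles over symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_k$ be the Boothby--Wang bundle over $(\Sigma,k\omega)$, where $(\Sigma,\omega)$ is a closed integral symplectic manifold of dimension $2n\geq4$. Oba proved that $M_k$ has no Stein fillable contact structure if $k>\int_\Sigma\omega^n$. We replace this bound by stronger arithmetic conditions, which are necessary and sufficient when $\Sigma$ is a simply connected $4$-manifold. We also show that $M_k$ does have an exactly fillable contact structure if $\Sigma$ is simply connected, $[\omega]$ is primitive and $k$ is prime to $n!$, except possibly when $\Sigma$ is spin and $4\mid n$. In these cases this answers a question of Oba.
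\end{abstract}

\maketitle

\section{Introduction}

The existence of a contact structure on a given manifold is a matter of homotopy theory \cite{BEM}. The problem is more delicate if the contact structure is required to be fillable, and the answer then depends on the kind of filling. This paper concerns Stein fillings and exact fillings (see Section~\ref{sec: def}) of a classical family of manifolds.

Let $(\Sigma,\omega)$ be a closed connected symplectic manifold of dimension $2n\geq4$, with a fixed lift $x\in H^2(\Sigma;\Z)$ of $[\omega]$. For $k\geq1$, the \emph{Boothby--Wang bundle} $M_k\to\Sigma$ is the circle bundle with Euler class $-kx$. It has a natural contact structure, strongly filled by the disk bundle. We ask for which $k$ the manifold $M_k$ carries some Stein fillable, or exactly fillable, contact structure.

Cohomological obstructions to Stein fillings were found by Eliashberg--Kim--Polterovich \cite{EKP} and Popescu-Pampu \cite{PP}, and bundles over rational ruled surfaces were studied by Kwon--Oba \cite{KO}. Bowden--Crowley--Stipsicz \cite{BCS} reduced the Stein problem for a given almost contact structure to the vanishing of a bordism class. Oba \cite[Theorem~1.1]{Oba}, answering a question of Eliashberg, proved that a Stein fillable contact structure on $M_k$ forces $k\leq\int_\Sigma\omega^n$.

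Our main theorem strengthens this in every dimension. We call a class in $H^2(\Sigma;\Z)$ \emph{characteristic} if it reduces to $w_2(\Sigma)$.

\begin{theorem}\label{thm: main}
Suppose that $M_k$ carries a Stein fillable contact structure.
\begin{enumerate}
\item[(a)] The integer $k$ divides $\int_\Sigma x^n$. More generally, it divides $\int_\Sigma x^{n-2j}p$ for every monomial $p\in H^{4j}(\Sigma;\Z)$ in the Pontryagin classes, $2j\leq n$.
\item[(b)] Assume $n\geq3$ or $b_1(\Sigma)=0$. Then there are a subgroup $\Lambda\subset H^2(\Sigma;\Z)$ with torsion-free quotient, containing $x$ and a characteristic class, and a polynomial $I\colon\Lambda\otimes\Q\to\Q$ of degree $\leq n+1$ with $I(-c)=(-1)^{n+1}I(c)$, such that
\begin{equation}\label{eq: diff}
I(\kappa+kx)-I(\kappa-kx)=\int_\Sigma e^{\kappa/2}\hat A(\Sigma)\qquad(\kappa\in\Lambda),
\end{equation}
and $I(\kappa+kx)\in\Z$ for every characteristic $\kappa\in\Lambda$. If $n\geq3$, one can take $\Lambda=H^2(\Sigma;\Z)$.
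\end{enumerate}
\end{theorem}

The first divisibility in (a) can also be extracted from Oba's proof. The main point is (b), which turns out to be the only obstruction over simply connected $4$-manifolds. There we may assume that $x$ is primitive, since $M_k$ depends only on $kx$.

\begin{theorem}\label{thm: five}
Let $\Sigma$ be simply connected of dimension $4$ and signature $\sigma$, and let $x$ be primitive. Then $M_k$ carries a Stein fillable contact structure if and only if one of the following holds.
\begin{enumerate}
\item[(i)] The class $kx$ is characteristic, $k\mid x^2$, and $24k\mid(4-k^2)x^2-3\sigma$.
\item[(ii)] The class $(k+1)x$ is characteristic, $2k\mid x^2$, and $48k\mid(1-k^2)x^2-3\sigma$.
\item[(iii)] There is a class $y$ such that $x,y$ belong to a basis of $H^2(\Sigma;\Z)$, the class $y+kx$ is characteristic, and
$$k\mid x^2,\qquad 2k\mid x\cdot y,\qquad k\mid y^2,\qquad 24k\mid(4-k^2)x^2+6x\cdot y+3y^2-3\sigma.$$
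\end{enumerate}
\end{theorem}

For a K3 surface, for instance, only divisors of $12$ occur, however large the volume is (Example~\ref{ex: K3}).

We turn to exact fillings. Zhou \cite{Zhou} showed that the natural contact structures on real projective spaces and on various other lens spaces of dimension $\geq5$ have none. This led Oba to ask whether $M_k$ carries any exactly fillable contact structure when $k>\int_\Sigma\omega^n$ \cite[Question~1.2]{Oba}. Our third result shows that it often does.

\begin{theorem}\label{thm: exact}
Let $\Sigma$ be simply connected and $x$ primitive. If $4\mid n$, assume that $\Sigma$ is not spin. Then $M_k$ carries an exactly fillable contact structure for every $k$ prime to $n!$.
\end{theorem}

In dimension $5$ this covers all odd $k$. In every dimension $2n+1\geq5$, the lens space $S^{2n+1}/\Z_k$ with $k>1$ prime to $n!$ has an exactly fillable contact structure but no Stein fillable one. Hence ``Stein'' cannot be replaced by ``exactly'' in Theorem~\ref{thm: main} or in Oba's theorem. We make no claim about the natural contact structure on $M_k$.

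Theorems~\ref{thm: main} and \ref{thm: five} are proved in Section~\ref{sec: Stein}. We combine the Lefschetz-type argument of \cite{EKP,PP,Oba} with the index theorem and with the surgery method of \cite{BCS}. Theorem~\ref{thm: exact} is proved in Section~\ref{sec: exact} by two constructions which, to our knowledge, are new. One attaches Liouville handles of index up to $2n-1$ in dimension $2n+2$. The other produces Liouville domains whose boundaries lie in prescribed bordism classes. It starts from the domains of Massot--Niederkr\"uger--Wendl \cite{MNW}, which were already used in \cite{BCS} to separate exact from Stein fillability on other manifolds. Section~\ref{sec: sing} records a consequence for singularities.

We do not settle Oba's question in full. Bases that are not simply connected remain open, and so do the cases excluded in Theorem~\ref{thm: exact}, the simplest of which is the following.

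\begin{question}
Does $\mathbb{RP}^5$ carry an exactly fillable contact structure?
\end{question}

\section{Stein fillability of Boothby--Wang bundles}\label{sec: Stein}

\subsection{Fillable contact manifolds}\label{sec: def}

Our reference is \cite{CE}. A \emph{Liouville cobordism} is a compact manifold with a $1$-form $\lambda$ such that $d\lambda$ is symplectic and the vector field $d\lambda$-dual to $\lambda$ is transverse to the boundary. This \emph{Liouville field} points inward along the negative end and outward along the positive end, and $\lambda$ is a contact form on both. If the negative end is empty, we have a \emph{Liouville domain}, and its boundary is called \emph{exactly fillable}. A \emph{Stein domain} is a compact complex manifold whose boundary is the regular maximum level of a strictly plurisubharmonic function. Its boundary, with the complex tangencies, is called \emph{Stein fillable}.

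A Stein domain of dimension $2n+2$ is built from handles of index $\leq n+1$. For $n\geq2$, Eliashberg's theorem gives the converse: a compact almost complex manifold built from such handles admits a Stein structure. Likewise, an almost complex cobordism built from such handles on a contact manifold admits a Liouville structure in the given homotopy class with the given negative end \cite[Theorems~1.5 and 13.1]{CE}.

We use the next lemma twice. It is the surgery argument of \cite{BCS}.

\begin{lemma}\label{lem: surgery}
Let $B\to BSO$ be a fibration, where $B$ is connected with finite skeleta. Let $X$ be a compact $B$-manifold of dimension $2n+2\geq6$, and $M$ a component of $\del X$ such that $M\to B$ is $2$-connected. After $B$-surgeries in its interior, $X$ is connected and is built on $\del X\setminus M$ from handles of index $\leq2n-1$.
\end{lemma}

\begin{proof}
Surgery below the middle dimension \cite[Proposition~4]{Kreck} (see also \cite[Section~2]{BCS}) makes $X\to B$ a $3$-connected map. Then the pair $(X,M)$ is $2$-connected. As $2\leq\dim X-4$, Wall's theorem \cite{Wall} builds $X$ on $M$ from handles of index $\geq3$. Turn this decomposition upside down.
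\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $W$ be a Stein domain bounded by $M_k$. As in \cite{KO}, glue in the disk bundle to obtain a closed manifold $X\supset\Sigma$. Orient $X$ so that the normal bundle of $\Sigma$ has Euler class $kx$. With any coefficients,
$$H^j(X,\Sigma)\cong H^j(W,M_k)\cong H_{2n+2-j}(W).$$
This group vanishes for $j\leq n$, and over $\Z$ it is free for $j=n+1$. Hence $H^2(X)\to H^2(\Sigma)$ is injective over $\Z$ and over $\Z/2$. Over $\Z$ its cokernel is torsion-free, and zero if $n\geq3$. Identify $H^2(X;\Z)$ with its image $\Lambda$. The Poincar\'e dual of $\Sigma$ restricts to $kx$. Therefore $x\in\Lambda$, and $\Sigma$ is dual to $kx$ in $X$.

The rational Pontryagin class of $\Sigma$ is the restriction of the integral class $p(X)(1+k^2x^2)^{-1}$. So each number in (a) has the form $\int_\Sigma a=k\int_Xxa$ with $a\in H^{2n}(X;\Z)$. This proves (a).

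Next, $\Lambda$ contains a characteristic class. For $n\geq3$, take $c_1(\Sigma)$. If $n=2$ and $b_1(\Sigma)=0$, then $H^3(X,W;\Z)\cong H^1(\Sigma;\Z)=0$, so $H^3(X;\Z)$ injects into $H^3(W;\Z)$. The integral Bockstein of $w_2$ vanishes on the complex manifold $W$, hence on $X$. Thus $w_2(X)$ has an integral lift $c$, and $c-kx$ is characteristic on $\Sigma$.

Put $I(c)=\int_Xe^{c/2}\hat A(X)$. It has the required degree and parity. If $\kappa\in\Lambda$ is characteristic, then $\kappa+kx$ reduces to $w_2(X)$ by the injectivity over $\Z/2$. So $I(\kappa+kx)$ is the index of a $\Spin^c$ Dirac operator, and is an integer. Finally, $\hat A(\Sigma)$ is the restriction of $\hat A(X)\cdot2\sinh(kx/2)/(kx)$, whence
$$\int_\Sigma e^{\kappa/2}\hat A(\Sigma)=\int_Xe^{\kappa/2}\bigl(e^{kx/2}-e^{-kx/2}\bigr)\hat A(X).$$
This is \eqref{eq: diff}.
\end{proof}

Part (a) is the best possible statement in terms of the volume alone, and (b) does not follow from it.

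\begin{example}
Let $\Sigma=\{f=0\}\subset\CP^{n+1}$ be a smooth hypersurface of degree $m=\int_\Sigma x^n$, with $x$ the hyperplane class. If $k\mid m$, the $k$th roots of unity act freely on the Milnor fiber $\{f=1\}$, and the quotient gives a Stein filling of $M_k$. So $M_k$ carries a Stein fillable contact structure exactly when $k\mid m$.

Now let $\Sigma\subset\CP^{n+2}$ be a smooth intersection of two quadrics. Then (a) says precisely that $k\mid4$. For $k=1,2$, the manifold $\Sigma$ is an ample divisor with normal class $kx$ in a projective manifold, and its complement gives a Stein filling. For $k=4$, part (b) would give an integer-valued polynomial $Q(t)=I(c_1(\Sigma)+2tx+4x)$ with $Q(t)-Q(t-4)=\chi(\Sigma,\mathcal O(t))$. In terms of the backward difference operator $\Delta$, this equation reads
$$\Delta(2-\Delta)(2-2\Delta+\Delta^2)Q=\Delta^2(2-\Delta)^2\tbinom{t+n+2}{n+2}.$$
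Hence $\Delta Q=\binom{t+n}{n}+\frac12\binom{t+n-1}{n-1}+\cdots$, which is not integer-valued. So exactly $k=1,2$ occur.
\end{example}

\subsection{Five-dimensional Boothby--Wang bundles}

In this subsection $\Sigma$ is a simply connected $4$-manifold and $x$ is primitive. Call a direct summand $\Lambda\subset H^2(\Sigma;\Z)$ \emph{minimal} in either of two cases:
\begin{itemize}
\item $0$ or $x$ is characteristic, and $\Lambda=\Z x$;
\item $\Lambda$ has a basis $x,y$ with $y+kx$ characteristic.
\end{itemize}
Every subgroup as in Theorem~\ref{thm: main}(b) contains a minimal one. Indeed, if neither $0$ nor $x$ is characteristic, take the saturation of the span of $x$ and a characteristic class.

An odd polynomial of degree $\leq3$ can be written as $I(c)=(\mu(c,c,c)-p(c))/48$, with $\mu$ symmetric trilinear and $p$ linear. The right-hand side of \eqref{eq: diff} is $(\kappa^2-\sigma)/8$. So \eqref{eq: diff} is equivalent to
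\begin{equation}\label{eq: mu}
k\mu(x,u,v)=u\cdot v\quad(u,v\in\Lambda),\qquad kp(x)=3\sigma+k^2x^2.
\end{equation}

\begin{proposition}\label{prop: converse}
If a minimal $\Lambda$ admits a polynomial $I$ as in Theorem~\ref{thm: main}(b), then $M_k$ carries a Stein fillable contact structure.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm: five}]
By Theorem~\ref{thm: main} and Proposition~\ref{prop: converse}, it remains to decide when a minimal $\Lambda$ admits $I$. Put $m=x^2/k$.

If $kx$ is characteristic, we need $I(2jx)=m(j^3-j)/6+j(4m-p(x))/24$ to be an integer for all $j$. This means that $m\in\Z$ and $4m-p(x)\in24\Z$, which is (i).

If $(k+1)x$ is characteristic, we need $I(jx)=m(j^3-j)/48+j(m-p(x))/48$ to be an integer for all odd $j$. This means that $m\in2\Z$ and $m-p(x)\in48\Z$, which is (ii).

In the remaining case we need $I(2jx+by)\in\Z$ for all $j$ and all odd $b$. The restriction of $I$ to $\Q y$ is not constrained by \eqref{eq: mu} and may be taken to be zero. So the condition is the integrality of
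$$\psi(j,b)=I(2jx+by)-I(by)=\frac{j}{24k}\bigl((4j^2-k^2)x^2+6jb\,x\cdot y+3b^2y^2-3\sigma\bigr).$$
If $\psi$ is integral, its third differences give $k\mid x^2$ and $k\mid y^2$, and $\psi(1,1)-\psi(1,-1)$ gives $2k\mid x\cdot y$. Under these three conditions, $\psi(j,b)\equiv j\psi(1,1)$ modulo $\Z$. This yields (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: converse}]
Let $\kappa\in\Lambda$ be the characteristic class $0$, $x$ or $y+kx$, according to the case, and put $c=\kappa+kx$. The function $u\mapsto I(c+2u)$ is integer-valued on $\Lambda$. Its third differences show that $\mu$ is integral. Then so is $p$, because
$$24\bigl(I(c+2u)-I(c)\bigr)=3\mu(c,c,u)+6\mu(c,u,u)+4\mu(u,u,u)-p(u).$$
Moreover, $\mu(c',c',c')\equiv p(c')\pmod{48}$ for all $c'\in c+2\Lambda$. By Jupp's theorem (\cite{Jupp}, see also \cite[Section~1]{OV}), these conditions guarantee a closed oriented smooth $6$-manifold $X$ with $H^2(X;\Z)=\Lambda$, cup form $\mu$, first Pontryagin class $p$, and $w_2(X)=c\bmod2$.

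Write $L_u$ for the line bundle with Chern class $u$. Let $\Sigma'\subset X$ be the zero set of a transverse section of $L_{kx}$. By \eqref{eq: mu},
\begin{equation}\label{eq: numbers}
\int_{\Sigma'}uv=u\cdot v\quad(u,v\in\Lambda),\qquad 3\sigma(\Sigma')=p(kx)-\mu(kx,kx,kx)=3\sigma.
\end{equation}
Let $K$ be the product of one or two copies of $\CP^\infty$ with $H^2(K;\Z)=\Lambda$. Consider manifolds with a map to $K$ and a spin structure on $T\oplus L_\kappa$, where $T$ is the tangent bundle. The manifold $\Sigma$ is of this kind. So is $\Sigma'$, because $TX\oplus L_\kappa\oplus L_{kx}$ is spin and $L_{kx}\oplus L_{kx}$ is canonically spin. In the three cases the bordism group is
$$\Omega_4^{\Spin}(\CP^\infty)\cong\Z^2,\qquad\Omega_4^{\Spin^c}\cong\Z^2,\qquad\Omega_4^{\Spin^c}(\CP^\infty)\cong\Z^4$$
(see \cite{Stong}). Being torsion-free, it is detected by the numbers \eqref{eq: numbers}. So there is a bordism $U$ from $\Sigma'$ to $\Sigma$.

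Remove a tubular neighborhood of $\Sigma'$ from $X$, and glue in the circle bundle of $L_{kx}$ over $U$. The result $W$ has boundary $M_k$. The bundle $L_{kx}$ is trivialized on both pieces, so the map $W\to K$ lifts to the circle bundle $K_k\to K$ of $L_{kx}$. On the second piece $TW$ is stably $TU\oplus L_{kx}$. Hence the spin structures above fit together to one on $TW\oplus L_\kappa\oplus L_{kx}$, that is, on $TW\oplus L_\kappa$.

Thus $W$ is a $B$-manifold for $B=K_k\times B\Spin$, with the map to $BSO$ twisted by $L_\kappa$. The map $\Sigma\to K$ is $2$-connected because $\Lambda$ is a direct summand. Hence so are $M_k\to K_k$ and $M_k\to B$. By Lemma~\ref{lem: surgery} we may assume that $W$ has only handles of index $\leq3$. It is almost complex, since it is an oriented $6$-manifold whose $w_2$ has the integral lift $\kappa$. By Eliashberg's theorem it is a Stein domain.
\end{proof}

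\begin{example}\label{ex: K3}
For a K3 surface, $w_2=0$ and $\sigma=-16$. Theorem~\ref{thm: five} leaves exactly the following cases: $k=1,2$; $k=3,6$ with $x^2\equiv6\pmod{18}$; $k=4$ with $x^2\equiv4\pmod8$; and $k=12$ with $x^2\equiv60\pmod{72}$.
\end{example}

\section{Exact fillability of Boothby--Wang bundles}\label{sec: exact}

\subsection{Proof of Theorem~\ref{thm: exact}}

Throughout, $n\geq2$ and $G$ is $U$ or $SU$. A $U$-structure is a stable complex structure, and an $SU$-structure includes in addition a trivialization of the determinant. The theorem follows from two propositions.

\begin{proposition}\label{prop: handles}
Let $(X,J)$ be an almost complex cobordism of dimension $2n+2$, built on a closed contact manifold $(Y,\xi)$ from handles of index $\leq2n-1$, with $J$ inducing the almost contact class of $\xi$. Then $X$ admits a Liouville structure in the homotopy class of $J$ with negative end $(Y,\xi)$.
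\end{proposition}

\begin{proposition}\label{prop: realize}
Let $M$ be a closed connected $G$-manifold of dimension $2n+1$, let $\pi$ be a group, and let $f\colon M\to B\pi$ be a map. Then there are a nonempty Liouville domain $Z$, a $G$-structure on $Z$ compatible with its symplectic form, and a map $g\colon\del Z\to B\pi$, such that
$$[\del Z,g]=\pm\,n!\,(n-1)!\,\bigl([M,f]-[M,\mathrm{const}]\bigr)\in\Omega^G_{2n+1}(B\pi).$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm: exact}]
Put $M=M_k$ and $\pi=\pi_1(M)=\Z/k$, and let $f\colon M\to B\pi$ classify the universal cover. Note that $k$ is odd. We first find a $G$-structure such that $M$ bounds a $G$-manifold and $M\to B\pi\times BG$ is $2$-connected. Every characteristic class $\kappa$ is the first Chern class of a stable complex structure on $\Sigma$, as one sees by adding $L-\bar L$ to $T\Sigma$ for a suitable line bundle $L$.
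\begin{itemize}
\item If neither $0$ nor $x$ is characteristic, choose $\kappa$ primitive in $H^2(\Sigma;\Z)/\Z x=\mathrm{Hom}(\pi_2(M),\Z)$. Pull the structure back to $M$ and take $G=U$. Then $\pi_2(M)\to\pi_2(BU)$ is onto, and $\Omega^U_{2n+1}=0$.
\item If $x$ is characteristic, take $\kappa=kx$ and $G=SU$. The disk bundle is then an $SU$-manifold bounded by $M$, and $\pi_2(BSU)=0$.
\item If $\Sigma$ is spin, take $\kappa=0$ and $G=SU$, and pull the structure back. Here $4\nmid n$, so $\Omega^{SU}_{2n+1}=0$ \cite[Chapter~X]{Stong}.
\end{itemize}
Now $[M,f]$ lies in the reduced group $\widetilde\Omega^G_{2n+1}(B\pi)$. By the Atiyah--Hirzebruch spectral sequence this group is annihilated by a power of $k$, which is prime to $n!\,(n-1)!$. Taking several disjoint copies of the domain in Proposition~\ref{prop: realize}, we obtain a Liouville domain $Z$ with $[\del Z,g]=[M,f]$.

By Lemma~\ref{lem: surgery}, there is a $G$-bordism $X$ from $\del Z$ to $M$ with handles of index $\leq2n-1$. The map $SO(2n+2)/U(n+1)\to SO/U$ is $(2n+1)$-connected, so the almost complex structure of $Z$ extends over $X$. By Proposition~\ref{prop: handles}, $Z\cup X$ is a Liouville domain. Its boundary is $M$.
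\end{proof}

\subsection{Handles above the middle dimension}

We use three $h$-principles for closed contact manifolds.
\begin{itemize}
\item Every almost contact structure is homotopic to an overtwisted contact structure \cite{BEM}.
\item A formal isocontact embedding of codimension $2$ into a contact manifold of dimension $\geq5$ is isotopic, through such, to an isocontact embedding (Casals--Pancholi--Presas \cite{CPP}).
\item A connected almost symplectic cobordism of dimension $\geq6$ between nonempty contact manifolds, with overtwisted negative end, is homotopic relative to the boundary to a Liouville cobordism (Eliashberg--Murphy \cite[Theorem~1.1]{EM}).
\end{itemize}
The idea is to apply the third one in codimension $2$, where overtwisted submanifolds exist even if $Y$ is fillable.

\begin{proof}[Proof of Proposition~\ref{prop: handles}]
By Eliashberg's theorem and induction, it suffices to treat one handle of index $q$ with $n+2\leq q\leq2n-1$. In particular $n\geq3$. In the attaching region $S^{q-1}\times D^{2n+2-q}\subset Y$, take $S=S^{q-1}\times S^{2n-q}$, where the second factor is unknotted and has its standard normal framing. Let $V$ be the $2n$-dimensional cobordism from $S$ to $S^{2n-1}$ given by a $q$-handle attached along $S^{q-1}\times(\text{hemisphere})$. The product of the hemisphere with a normal disk is a ball in $D^{2n+2-q}$. Therefore
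\begin{equation}\label{eq: handle}
X\cong(Y\times[-1,0])\cup_{S\times D^2}(V\times D^2).
\end{equation}

Let $e_1,e_2$ be the normal framing of $V$. We may assume that it is orthonormal and that $J$ is orthogonal. Then $Je_1$ and $e_2$ are sections of the $S^{2n}$-bundle of unit vectors orthogonal to $e_1$. They are homotopic, because $V$ has the homotopy type of a complex of dimension $2n-1$. So after a homotopy of $J$ we have $Je_1=e_2$, and $V$ is $J$-complex. After a further homotopy, $J$ induces overtwisted contact structures on both ends of $V$. Call the one on the negative end $\xi_S$.

The homotopy from $\xi$ to the almost contact structure now induced on $Y$ makes $(S,\xi_S)\to(Y,\xi)$ a formal isocontact embedding. Apply \cite{CPP}, and pull $\xi$ back by an ambient isotopy extending the resulting isotopy of $S$. Then $(S,\xi_S)$ is a contact submanifold. The formal isotopy provides a last homotopy of $J$, through structures for which $V$ is complex, after which $J$ induces $\xi$ on $Y$.

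By \cite{EM}, $V$ has a Liouville form $\lambda_V$ in the homotopy class of $J|_V$ relative to the boundary. By the contact neighborhood theorem, for small $\varepsilon$ there is a contact form on $Y$ equal to $\lambda_V|_S+r^2d\vartheta$ on a tube $S\times D^2_\varepsilon$ with the given framing. In \eqref{eq: handle}, use the symplectization of this form on the first piece, and $\lambda_V+r^2d\vartheta$ on $V\times D^2_\varepsilon$. On the second piece the Liouville field is that of $V$ plus $\frac12r\del_r$. It enters along $S\times D^2_\varepsilon$ and exits along the rest of the boundary. So the pieces glue along the Liouville flow, and the corners can be rounded transversally to it, as for a Weinstein handle.

The resulting almost complex structure is homotopic to $J$ over $Y\cup V$, which is a deformation retract of $X$.
\end{proof}

\subsection{Zero sets with convex boundary}

We shall obtain $Z$ as a zero set in a larger domain whose boundary is only nearly convex. Put $d=3n+2$ and $r=2n+1$. For a regular domain $\{\Phi\leq1\}$ in a symplectic manifold with form $\Omega$, define the vector field $X_\Phi$ by $\iota_{X_\Phi}\Omega=-d\Phi$.

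\begin{lemma}\label{lem: zero}
There is $\epsilon>0$, depending only on $n$, with the following property. Let $\cW=\{\Phi\leq1\}$ be a compact regular domain in a $2d$-manifold with an exact symplectic form $\Omega=d\Theta$. Let $\eta$ be a $1$-form on $\del\cW$ with $\eta(X_\Phi)>0$, and $J$ an $\Omega$-compatible complex structure on $\xi=\ker\eta$. In the metric $\Omega(\cdot,J\cdot)$, suppose that $d\eta|_\xi$ has operator norm $\leq2$, and that each $\xi_y$ contains a complex subspace $F_y$ of complex dimension $2n$ with
\begin{equation}\label{eq: Levi}
d\eta(w,Jw)\geq|\pr_{F_y}w|^2-\epsilon|w|^2\qquad(w\in\xi_y).
\end{equation}
Then every complex vector bundle $E\to\cW$ of rank $r$ has a section, transverse to zero on $\cW$ and on $\del\cW$, whose zero set $Z$ admits the structure of a Liouville domain with stable complex structure $T\cW-E$.
\end{lemma}

The proof is a variant of Donaldson's construction \cite{Don}. Affine perturbations of peak sections are due to Auroux \cite{Aur}, and transversality along a real hypersurface was treated by Mohsen \cite{Moh}. We need one more transversality condition, and constants that depend only on $n$. We obtain both from the Lov\'asz local lemma \cite[Chapter~5]{AS}: if finitely many events have probability $\leq P$, each is mutually independent of all but at most $m$ others, and $eP(m+1)\leq1$, then with positive probability none occurs.

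\begin{proof}
Extend $J$ to a compatible almost complex structure near $\cW$, and $E$ to a Hermitian bundle with a unitary connection. For $\ell>0$, replace $\Theta,\Omega,\eta$ by $\ell\Theta,\ell\Omega,\ell\eta$, which preserves the hypotheses. Then add $-i\Theta$, for the rescaled $\Theta$, to the connection, and write the result as $\nabla=\del+\bar\del$. The letters $C,c$ denote positive constants depending only on $n$. We fix a large $R$, depending only on $n$, and put $\delta=R^{-2d-1}$. The number $\ell$ is taken large last, and may depend on all the data.

\emph{Step 1: a random section.}
Each point of $\cW$ is the center of Darboux coordinates $z\in\C^d$ and of a unitary trivialization of $E$ with the following property \cite[Section~2]{Don}. As $\ell\to\infty$, the structure $J$ and the metric converge to the standard ones, and $\nabla$ converges to $d+\frac14\sum(z_jd\bar z_j-\bar z_jdz_j)$. The convergence is smooth on balls of fixed radius and uniform in the center. For the limit connection, $a(z)e^{-|z|^2/4}$ is holomorphic for every complex affine map $a\colon\C^d\to\C^r$.

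Choose a maximal $1$-separated set $\{y_i\}\subset\cW$, with coordinates $z^{(i)}$ centered at $y_i$. Fix a cutoff $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Let the $a_i$ be independent and uniformly distributed in the unit ball of the space of affine maps, and set
$$s=\sum_i\chi\bigl(|z^{(i)}|/R\bigr)\,a_i(z^{(i)})\,e^{-|z^{(i)}|^2/4}.$$
A ball of radius $t\leq3R$ contains at most $C(1+t)^{2d}$ points $y_i$. In the limit, a summand fails to be holomorphic only where $|z^{(i)}|\geq R/2$. So for all values of the $a_i$,
\begin{equation}\label{eq: bounds}
|s|+|\nabla s|+|\nabla\nabla s|\leq C,\qquad|\bar\del s|\leq e^{-R^2/20}.
\end{equation}
Every $q\in\cW$ is within distance $1$ of some $y_i$. With the other variables fixed, $a_i\mapsto(s(q),\del s(q))$ is an affine isomorphism, and the inverse of its linear part has norm $\leq C$. Hence $(s(q),\del s(q))$ has probability density $\leq C$, supported in a ball of radius $C$.

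\emph{Step 2: avoiding degenerate jets.}
For a complex linear map $A$, let $\nu(A)$ be its distance from the maps of nonmaximal rank. Choose maximal $c\delta$-separated sets in $\cW$ and in $\del\cW$, with $c$ so small that $s$ and $\nabla s$ vary by at most $\delta/4$ over distance $c\delta$. Call a point $q$ of the first net \emph{bad} if $|s(q)|\leq\delta$ and $\nu(\del s(q))\leq\delta$. Call a point $q$ of the second net \emph{bad} if $|s(q)|\leq\delta$ and
$$\nu(\del s(q)|_{\xi})\leq\delta\quad\text{or}\quad\nu(\del s(q)|_{F_q^\perp})\leq\delta,$$
where $F_q^\perp$ is the orthogonal complement in $\xi_q$.

The three maps have sizes $r\times d$, $r\times(d-1)$ and $r\times(n+1)$. The loci of nonmaximal rank have complex codimensions $n+2$, $n+1$ and $n+1$. Inside a fixed ball, the $\delta$-neighborhood of an algebraic set of real codimension $j$ has volume $O(\delta^j)$ \cite{Won}. Since $r+n+1=d$, a point of the first net is bad with probability $\leq C\delta^{2d+2}$, and a point of the second with probability $\leq C\delta^{2d}$.

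Let $A_i$ be the event that there is a bad point within distance $1$ of $y_i$. The nets have at most $C\delta^{-2d}$ and $C\delta^{-2d+1}$ points there, so $A_i$ has probability $\leq C\delta$. It depends only on those $a_j$ with $y_j$ within distance $R+2$ of $y_i$. So it is mutually independent of all but $CR^{2d}$ of the other events. As $\delta R^{2d}=1/R$, the local lemma gives, for $R$ large, a section $s$ without bad points.

\emph{Step 3: the zero set.}
Let $y\in Z=s^{-1}(0)$. Comparison with a nearby net point gives $\nu(\del s(y))\geq\delta/2$. If $y\in\del\cW$, use also a nearby point $q$ of the second net, and transport $F_q$ to a complex subspace $F\subset\xi_y$. The data $\xi,J,d\eta$ at $q$ and at $y$ differ by $o(1)$ as $\ell\to\infty$. So \eqref{eq: Levi} holds for $F$ with $2\epsilon$ in place of $\epsilon$, and
$$\nu(\del s(y)|_\xi)\geq\delta/2,\qquad\nu(\del s(y)|_{F^\perp})\geq\delta/2.$$

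For $0\leq t\leq1$ put $T_t=\ker(\del s+t\bar\del s)_y$. By \eqref{eq: bounds}, the maps $\del s+t\bar\del s$ are onto, and at boundary points so are their restrictions to $\xi$. Moreover, $T_t$ and $T_t\cap\xi$ are graphs over the complex spaces $T_0$ and $T_0\cap\xi$, of maps of norm at most $C\delta^{-1}e^{-R^2/20}\leq\delta^3$. Thus $s$ is transverse to zero on $\cW$ and on $\del\cW$, and $\Omega$ is nondegenerate on all these spaces. In particular $Z$ is symplectic, and the homotopy $T_t$ identifies its stable complex structure with $T\cW-E$.

For $w\in T_0\cap\xi$, the equation $\del s(w)=0$ gives $\frac\delta2|\pr_{F^\perp}w|\leq C|\pr_Fw|$. Hence $|\pr_Fw|\geq c_0\delta|w|$, with $c_0$ depending only on $n$. We define $\epsilon=c_0^2\delta^2/4$. Then $d\eta(w,Jw)\geq\frac12c_0^2\delta^2|w|^2$ on $T_0\cap\xi$. Transfer $J$ from $T_0\cap\xi$ to the graph $T_1\cap\xi$. As $\delta^3\ll\delta^2$ and $d\eta|_\xi$ has norm $\leq2$, the transferred structure is tamed by both $d\eta$ and $\Omega$.

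Put $\alpha=\eta|_{\del Z}$, so that $\ker\alpha=T_1\cap\xi$. The form $\eta$ is a positive multiple of $-d\Phi\circ J$ on $\del\cW$. The form $d\Phi\wedge(-d\Phi\circ J)\wedge\Omega^n$ is nonzero on every $T_t$, and is a positive multiple of $\Omega^{n+1}$ on the complex space $T_0$. Hence it is one on $T_1$ too. With $\beta=\Theta|_{\del Z}$ and the boundary orientation, we conclude that
\begin{equation}\label{eq: weak}
\alpha\wedge(d\alpha)^n>0,\qquad\alpha\wedge(d\beta+t\,d\alpha)^n>0\quad\text{for all }t\geq0.
\end{equation}

\emph{Step 4: a Liouville form.}
Condition \eqref{eq: weak} says that $Z$ is a weak filling in the sense of \cite{MNW}, and we finish with the collar argument of Eliashberg used there. By the coisotropic neighborhood theorem, $\Omega|_Z=d(\beta+t\alpha)$ on a collar $(-t_0,0]\times\del Z$. After adding an exact form, $\Theta|_Z=\beta+t\alpha$ near $\del Z$. Attach $[0,2T]\times\del Z$ with the form $\chi(t/T)\beta+t\alpha$. Its differential is symplectic for $t\leq T/2$ by \eqref{eq: weak}. For $t\geq T/2$, its top power is $(n+1)t^n\,dt\wedge(\alpha\wedge(d\alpha)^n+O(1/T))$, which is positive for large $T$. Near the new boundary the form is $t\alpha$, so the Liouville field points outward.
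\end{proof}

\subsection{Proof of Proposition~\ref{prop: realize}}

Donaldson submanifolds were used by Fine--Panov \cite{FP} to dominate a given manifold by a closed symplectic one. We proceed in a similar spirit.

\begin{proof}
\emph{Step 1: two exact symplectic manifolds.}
We recall the construction of \cite{MNW}. Take a totally real number field of degree $2n+1$, with real embeddings $\iota_0,\dots,\iota_{2n}$. Consider the space of $(t,\vartheta)\in\R^{2n+1}\times\R^{2n+1}$ with $\sum_{i=0}^{2n}t_i=0$. An algebraic integer $a$ acts by $\vartheta_i\mapsto\vartheta_i+\iota_i(a)$. A totally positive unit $b$ acts by $(t_i,\vartheta_i)\mapsto(t_i+\log\iota_i(b),\iota_i(b)\vartheta_i)$. By Dirichlet's unit theorem, the quotient $N$ is a $T^{2n+1}$-bundle over $T^{2n}$.

The forms $\beta_i=e^{-t_i}d\vartheta_i$ descend to $N$. On $N\times\R$, with $u$ the coordinate on $\R$, put
$$\lambda=u\beta_0+\sum_{i\geq1}\beta_i,\qquad d\lambda=(du-u\,dt_0)\wedge\beta_0-\sum_{i\geq1}dt_i\wedge\beta_i.$$
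Thus $d\lambda$ is symplectic and has a global symplectic coframe. The value of $du$ on its Liouville field is $(2n+1)u$.

Let $P$ be $M$ minus an open ball, and $Q=P\times S^1$. As $Q$ has the homotopy type of a complex of dimension $\leq2n+1$, its product stable complex structure comes from an almost complex structure. By Gromov's $h$-principle for open manifolds \cite[Section~10.2]{EMi}, a slight open enlargement of $Q$ has an exact symplectic form $\omega_Q$ in this homotopy class. No convexity of $\del Q$ is assumed.

Write $Q=\{h\leq0\}$, with $h$ independent of the $S^1$-coordinate and $0$ a regular value. On a compact collar of $\del Q$, choose a vector field $v$ with $dh(v)=1$. Put $\theta=\iota_v\omega_Q$, and define $v'$ by $\iota_{v'}\omega_Q=-dh$. Then $\theta(v')=1$, and $H=\ker dh\cap\ker\theta$ is the symplectic complement of the span of $v$ and $v'$. Fix a compatible complex structure on $H$.

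\emph{Step 2: a nearly convex domain.}
Choose smooth functions $\rho$ and $\phi$ of a real variable $p$ as follows:
\begin{itemize}
\item $\rho=0$ for $p\leq-3$, $0\leq\rho'\leq1$ everywhere, and $\rho'=1$ for $p\geq-2$;
\item $\phi=0$ for $p\leq-1$, $\phi'>0$ for $p>-1$, and $\phi(0)=1$.
\end{itemize}
For a large constant $A$ put $p=Ah$. On the product of the enlargement of $Q$ with $N\times\R$, set
$$\Omega=A\omega_Q+d\lambda,\qquad\Phi=\phi(p)+u^2,\qquad\eta=\lambda+\rho(p)\theta.$$
The domain $\cW=\{\Phi\leq1\}$ is $Q\times N\times[-1,1]$ with rounded corners, and has dimension $6n+4=2d$. On its boundary,
$$\eta(X_\Phi)=\rho(p)\phi'(p)+2(2n+1)u^2>0.$$
Write $d\eta=\tau+\rho\,d\theta$, where $\tau=d\lambda+\rho'(p)\,dp\wedge\theta$. We define $J$ on $\xi$ in two overlapping regions of $\del\cW$.

Where $p\leq-\frac32$, we have $u=\pm1$. Let $\xi_N$ and $R_N$ be the contact structure and the Reeb field of $\lambda$ on $N\times\{\pm1\}$. Then $\xi\cong\xi_N\oplus TQ$, where $w\in TQ$ corresponds to $w-\rho\,\theta(w)R_N$. In this splitting,
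$$\Omega=d\lambda\oplus A\omega_Q,\qquad\tau=d\lambda\oplus\rho'\,dp\wedge\theta.$$
Take a fixed compatible structure on $\xi_N$. On $TQ$ take a compatible structure which, for $p\geq-3$, sends $v/A$ to $v'$ and is the fixed one on $H$. Put $F=\xi_N$.

Where $p\geq-2$, there is an $\Omega$-orthogonal splitting $\xi=\xi_0\oplus H$. Here $\xi_0$ consists of the vectors $a\,v/A+b\,v'+w$, with $w\in T(N\times\R)$, that satisfy
$$\phi'(p)a+2u\,du(w)=0,\qquad\rho(p)b+\lambda(w)=0.$$
The form $\tau$ equals $\Omega$ on $\xi_0$ and has $H$ in its kernel. In the coordinates $(a,b,w)$, the symplectic bundle $\xi_0$ is pulled back from a fixed bundle over the compact set of points $(p,\cdot,u)\in[-2,0]\times N\times\R$ with $\phi(p)+u^2=1$. So we can choose a compatible structure on $\xi_0$ that is independent of $A$ and agrees with the previous choice for $p\leq-\frac32$. Use the fixed structure on $H$, and let $F$ be any complex hyperplane in $\xi_0$.

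In both regions $F$ has complex dimension $2n$, the form $\tau|_\xi$ has norm $\leq1$, and $\tau(w,Jw)\geq|\pr_Fw|^2$. Where $\rho\neq0$, a unit vector of $\xi$ projects to a vector $a\,v/A+b\,v'+w_H$ of $TQ$. Here $a$ and $b$ are bounded independently of $A$, and $w_H\in H$ has length $O(A^{-1/2})$ in a fixed metric on $Q$. Since $d\theta(v',v')=0$, the norm of $\rho\,d\theta|_\xi$ is $O(A^{-1/2})$. The constant $\epsilon$ of Lemma~\ref{lem: zero} depends only on $n$, so the lemma applies for large $A$.

\emph{Step 3: the bordism class.}
The zero section $\{\vartheta=0\}\subset N$ is framed by the $\beta_i$. Its Pontryagin--Thom collapse and the bundle projection give a map $N\to T^{2n}\times S^{2n+1}$ of degree $\pm1$. Collapsing further, we get a map $S^1\times N\to S^{2n}\times S^{2n+2}$ of degree $\pm1$. By Bott periodicity, $S^{2j}$ carries a complex bundle of rank $j$ with Euler number $(j-1)!$. Let $E$ be the pull-back of the sum of these bundles for $j=n,n+1$. It has rank $r$ and Euler number $\pm n!\,(n-1)!$ on $S^1\times N$. Since $n\geq2$, we can trivialize its determinant.

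Pull $E$ back to $\cW=(P\times[-1,1])\times(S^1\times N)$, and let $Z$ be given by Lemma~\ref{lem: zero}. The complex structure of $T\cW$ is stably the one pulled back from $P$. So $T\cW-E$ gives $Z$ a compatible $G$-structure.

We have $\del\cW=M'\times S^1\times N$, where $M'=\del(P\times[-1,1])=M\#(-M)$. We may assume that $f$ is constant near the removed ball. Let $f'\colon M'\to B\pi$ be $f$ on the first summand and constant on the second. Then $[M',f']=[M,f]-[M,\mathrm{const}]$. Let $g$ be the projection $\del Z\to M'$ followed by $f'$.

On $\del\cW$, take a generic homotopy from our section to one pulled back from a transverse section over $S^1\times N$. Its zero set is a $G$-bordism over $M'$ from $\del Z$ to a union of copies of $\pm M'$, whose signed number is the Euler number of $E$. This proves the formula. It also shows that $\del Z\to M'$ has nonzero degree, so $Z$ is nonempty.
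\end{proof}

\section{Application to smoothability of singularities}\label{sec: sing}

Let $L$ be an ample line bundle on a projective manifold $\Sigma$ of complex dimension $n\geq2$, and put $x=c_1(L)$. Contracting the zero section of $L^{-k}$ produces an isolated singularity. It is not smoothable for $k>\int_\Sigma x^n$ by \cite[Section~3]{Oba}. This can now be sharpened.

\begin{proposition}
If this singularity is smoothable, then the conclusions of Theorem~\ref{thm: main} hold. In particular, if $\Sigma$ is a surface of signature $\sigma$, then $k$ divides both $x^2$ and $3\sigma$.
\end{proposition}

\begin{proof}
The link of the singularity is $M_k$, and the Milnor fiber of a smoothing is a Stein filling of the link \cite[Section~4]{PP}. Apply Theorem~\ref{thm: main}, and recall that $\int_\Sigma p_1=3\sigma$ for a surface.
\end{proof}

\begin{thebibliography}{MNW}
\bibitem[AS]{AS} N. Alon and J. Spencer, \emph{The probabilistic method}, 4th ed., Wiley, 2016.
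\bibitem[Au]{Aur} D. Auroux, \emph{A remark about Donaldson's construction of symplectic submanifolds}, J. Symplectic Geom. 1 (2002).
\bibitem[BEM]{BEM} M. S. Borman, Y. Eliashberg and E. Murphy, \emph{Existence and classification of overtwisted contact structures in all dimensions}, Acta Math. 215 (2015).
\bibitem[BCS]{BCS} J. Bowden, D. Crowley and A. Stipsicz, \emph{The topology of Stein fillable manifolds in high dimensions I}, Proc. Lond. Math. Soc. 109 (2014).
\bibitem[CPP]{CPP} R. Casals, D. Pancholi and F. Presas, \emph{The Legendrian Whitney trick}, Geom. Topol. 25 (2021); Theorem~2 of arXiv:1908.04828.
\bibitem[CE]{CE} K. Cieliebak and Y. Eliashberg, \emph{From Stein to Weinstein and back}, AMS Colloq. Publ. 59, 2012.
\bibitem[Do]{Don} S. K. Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. 44 (1996).
\bibitem[EKP]{EKP} Y. Eliashberg, S. S. Kim and L. Polterovich, \emph{Geometry of contact transformations and domains: orderability versus squeezing}, Geom. Topol. 10 (2006).
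\bibitem[EMi]{EMi} Y. Eliashberg and N. Mishachev, \emph{Introduction to the $h$-principle}, Grad. Stud. Math. 48, AMS, 2002.
\bibitem[EMu]{EM} Y. Eliashberg and E. Murphy, \emph{Making cobordisms symplectic}, J. Amer. Math. Soc. 36 (2023).
\bibitem[FP]{FP} J. Fine and D. Panov, \emph{Symplectic domination}, Bull. Lond. Math. Soc. 53 (2021).
\bibitem[Ju]{Jupp} P. E. Jupp, \emph{Classification of certain $6$-manifolds}, Proc. Cambridge Philos. Soc. 73 (1973).
\bibitem[Kr]{Kreck} M. Kreck, \emph{Surgery and duality}, Ann. of Math. 149 (1999).
\bibitem[KO]{KO} M. Kwon and T. Oba, \emph{Rational ruled surfaces as symplectic hyperplane sections}, arXiv:2005.11483.
\bibitem[MNW]{MNW} P. Massot, K. Niederkr\"uger and C. Wendl, \emph{Weak and strong fillability of higher dimensional contact manifolds}, Invent. Math. 192 (2013).
\bibitem[Mo]{Moh} J.-P. Mohsen, \emph{Transversalit\'e quantitative en g\'eom\'etrie symplectique: sous-vari\'et\'es et hypersurfaces}, arXiv:1307.0837.
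\bibitem[Ob]{Oba} T. Oba, \emph{A note on Stein fillability of circle bundles over symplectic manifolds}, arXiv:2404.14028.
\bibitem[OV]{OV} C. Okonek and A. Van de Ven, \emph{Cubic forms and complex $3$-folds}, Enseign. Math. 41 (1995).
\bibitem[PP]{PP} P. Popescu-Pampu, \emph{On the cohomology rings of holomorphically fillable manifolds}, arXiv:0712.3484.
\bibitem[St]{Stong} R. E. Stong, \emph{Notes on cobordism theory}, Princeton Univ. Press, 1968.
\bibitem[Wa]{Wall} C. T. C. Wall, \emph{Geometrical connectivity I}, J. London Math. Soc. 3 (1971).
\bibitem[Wo]{Won} R. Wongkew, \emph{Volumes of tubular neighbourhoods of real algebraic varieties}, Pacific J. Math. 159 (1993).
\bibitem[Zh]{Zhou} Z. Zhou, \emph{$(\mathbb{RP}^{2n-1},\xi_{\mathrm{std}})$ is not exactly fillable for $n\neq2^k$}, Geom. Topol. 25 (2021); and \emph{On fillings of contact links of quotient singularities}, preprint, 2022.
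\end{thebibliography}

\end{document}
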